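\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\tilde{\mathcal S}}
\newcommand{\p}{\rho}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{A short proof of well-posedness for a quasi-linear scalar conservation law with Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagagiolo and Moreti used wave-front tracking to solve the Cauchy problem for
\[u_t+\HM(u)_t+u_x=0,\]
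where $\HM$ is a Preisach operator, and obtained uniqueness under an entropy condition.

We give a short and self-contained proof of these results, under weaker assumptions on the initial memory. Approximate solutions are obtained by translating $u$ and then solving one monotone scalar equation at each point. This step is an $L^1$ contraction, and that one fact yields compactness, the entropy condition and the admissibility of the limit memory. No Riemann problem is solved and the data are not approximated.
\end{abstract}

\section*{Introduction}

In \cite{BM2} Bagagiolo and Moreti consider the problem
\begin{equation}\label{eq:problem}
\begin{cases}
u_t+w_t+u_x=0 &\text{in } \R\times[0,T),\\
w(x,t)=[\HM(u(x,\cdot),z_0(x))](t) &\text{in } \R\times[0,T),\\
u(x,0)=u_0(x) &\text{in } \R.
\end{cases}
\end{equation}
Here $\HM$ is a Preisach operator: at each point $x$ the input $u$ drives a family of Relays with states $z(x,t;\p)=\pm1$, initially equal to $z_0(x;\p)$, and $w$ is the integral of these states over the thresholds $\p$. Their main result is that, for integrable data of bounded variation, \eqref{eq:problem} has a weak solution which satisfies an entropy condition, and that such solutions are unique and $L^1$-stable. Their proof, which extends the one for the Play operator in \cite{BM1}, requires the solution of the Riemann problem, a discretization of the memory curves, an analysis of wave interactions, and an estimate of the entropy error of the fronts.

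We prove the same result (Theorems \ref{teo:existence}, \ref{teo:entropy} and \ref{teo:uniqueness}) without any of these steps. In a time step $\tau$ we translate $u$ by $\tau$, and then let $u$ and the Relays adjust to each other at each point, keeping $u+w$ fixed. The proof rests on three observations:
\begin{enumerate}[i)]
\item the adjustment is a contraction for the norm $|u|+\int|z|\,d\p$, and it dissipates energy;
\item comparing an approximate solution with its space translates gives equicontinuity in space, and comparing it with constants gives the entropy condition;
\item comparing it with its time translate gives equicontinuity in time, and also bounds the variation of $u(x,\cdot)$ at each point $x$. This confines the memory to a fixed compact set of admissible configurations.
\end{enumerate}
Two hypotheses of \cite{BM2} are not needed: $z_0$ need not have bounded variation in $x$, and its memory curves need not consist of finitely many segments. The external tools are the Arzel\`a--Ascoli theorem and elementary facts on $L^1$ and on $BV$ functions of one variable. Unlike \cite{BM2}, we do not describe the waves of the solution, nor do we study the front tracking algorithm itself.

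The weak form of the hysteresis relation and the entropy condition are due to Visintin \cite{V05}. He treated the Relay by time discretization and noted that the results extend to the Preisach operator. A discretization in time alone leaves a differential problem in $x$ at each step, whereas here each step is an equation in one real unknown. Our uniqueness proof follows the route of \cite{V05,BM2}, namely Kru\v zkov's doubling of variables \cite{K}, and is written out in full. For operators of Play type, Peszy\'nska and Showalter use the theory of abstract evolution equations in \cite{PS98} and analyze an explicit upwind scheme in \cite{PS20}. Goatin and Moreti \cite{GM} prove convergence of a Godunov-type scheme, built on Riemann problems, for the Play operator with a convex flux.

The schemes of \cite{PS20,GM} are the closest to ours, which is the upwind scheme with Courant number one, written without a spatial grid. Alternating free transport with a projection is the idea of Brenier's transport-collapse method \cite{B}. The contraction in i) is a discrete form of Hilpert's inequality \cite{H}, in the spirit of the Crandall--Tartar lemma \cite{CT}, and its use for equicontinuity and entropy inequalities follows Crandall and Majda \cite{CM}. Our contribution is to show that these ideas, together with the pointwise bound in iii), suffice for the whole theorem. For background on hysteresis see \cite{V94}.

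Sections \ref{S1} and \ref{S2} contain what we need about the Relay and Preisach operators, and Section \ref{S3} recalls the notion of weak solution. Section \ref{S4} studies the pointwise adjustment. Existence is proved in Section \ref{S5}, and the entropy condition and uniqueness in Section \ref{S6}. Appendix \ref{A1} proves a standard compactness criterion.

\numberwithin{equation}{section}

\section{The Relay operator}\label{S1}

Fix thresholds $\p=(\p_1,\p_2)$ with $\p_1<\p_2$, and write
\[\sigma=\frac{\p_1+\p_2}{2},\qquad r=\frac{\p_2-\p_1}{2}>0.\]
For $u\in\R$ and $z\in\{-1,1\}$ the switching rule is
\[
R^\p_u z=\begin{cases}+1 & \text{if } u\ge\p_2,\\ z & \text{if } \p_1<u<\p_2,\\ -1 & \text{if } u\le\p_1,\end{cases}
\]
and the hysteresis region is $\LL_\p=\{(u,z)\mid R^\p_uz=z\}$.

The Relay $h^\p$ applies this rule along a continuous input $f:[0,\ell]\to\R$, starting from a state $z$ with $(f(0),z)\in\LL_\p$. Explicitly, the final state $[h^\p(f,z)](\ell)$ is $+1$ if there is $t\in[0,\ell]$ such that
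\begin{equation}\label{eq:relay}
f>\p_1 \text{ on } [t,\ell],\quad\text{and either } f(t)\ge\p_2 \text{ or } (t,z)=(0,+1),
\end{equation}
and it is $-1$ otherwise. The final state is unchanged by increasing reparametrizations of $f$, and together with $f(\ell)$ it forms a pair in $\LL_\p$. If $f$ is continued by a monotone piece ending at the value $u$, the new final state is obtained by applying $R^\p_u$ to the old one.

For $z\in BV(0,T)$, let $D^\pm z$ be the positive and negative parts of the measure $Dz$. The weak formulation uses the quantity
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_\p(z;(0,t))&:=\p_2\,D^+z((0,t))-\p_1\,D^-z((0,t))\\
&\phantom{:}=r\,|Dz|((0,t))+\sigma\,\big(z(t-)-z(0+)\big).
\end{split}
\end{equation}

\begin{lem}\label{lem:relay}
Let $z'=R^\p_uz$ and $\bar z'=R^\p_{\bar u}\bar z$. Then
\begin{align}
(\bar z'-z')^+&\le(\bar z-z)^+\qquad\text{if } u\ge\bar u,\label{eq:order}\\
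\sigma(z'-z)+r|z'-z|&\le u(z'-z).\label{eq:diss}
\end{align}
\end{lem}
\begin{proof}
The left side of \eqref{eq:order} vanishes unless $\bar z'=1$ and $z'=-1$. In that case $\p_1<\bar u\le u<\p_2$, so $z'=z$ and $\bar z'=\bar z$. Inequality \eqref{eq:diss} says that an upward switch requires $u\ge\sigma+r=\p_2$ and a downward switch requires $u\le\sigma-r=\p_1$.
\end{proof}

\section{The Preisach operator}\label{S2}

Fix $a>0$ and let $\T=\{\p\mid -a\le\p_1<\p_2\le a\}$. A \emph{configuration} is an element of $L^1(\T)$ with values in $\{-1,1\}$, and $\M$ is the set of configurations. The Preisach operator is
\[[\HM(f,z)](t)=\int_\T[h^\p(f,z(\p))](t)\,d\p.\]
We regard pairs $U=(u,z)$ as points of the Banach space
\[X=\R\times L^1(\T),\qquad |U|_X=|u|+\|z\|,\qquad \|z\|=\int_\T|z|\,d\p.\]
For $z\in\M$ put $(R_uz)(\p)=R^\p_u(z(\p))$. The pair $(u,z)$ is \emph{compatible} if $R_uz=z$, that is, if $(u,z(\p))\in\LL_\p$ for a.e.\ $\p\in\T$.

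The virgin state $z_v(\p)$ is $+1$ if $\sigma<0$ and $-1$ otherwise. The only value of $u$ compatible with it is $0$. A continuous input $f:[0,\ell]\to\R$ with $f(0)=0$ generates
\[Z_f(\p)=[h^\p(f,z_v(\p))](\ell).\]
This function is defined on the whole half-plane $\p_1<\p_2$. By \eqref{eq:relay} it is nonincreasing in $\p_1$ and in $\p_2$, hence measurable.

\begin{defi}
As in \cite{BM2}, $\St\subset\M$ is the set of all configurations $Z_f$, and $\St_L$ is the set of those generated by $L$-Lipschitz inputs on $[0,T]$. We also put
\[K_\ell=\big\{(f(\ell),Z_f)\ \big|\ f:[0,\ell]\to\R \text{ is $1$-Lipschitz},\ f(0)=0\big\}\subset X.\]
\end{defi}

The elements of $K_\ell$ are compatible pairs in $\R\times\St$. The sets $K_\ell$ increase with $\ell$, since an input can be continued by a constant. The first part of the next lemma is a form of the classical continuity of the Preisach operator \cite[Chapter~IV]{V94}.

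\begin{lem}\label{lem:K}
The following hold.
\begin{enumerate}[i)]
\item $K_\ell$ is compact.
\item If $(u,z)\in K_\ell$ and $u'\in\R$, then $(u',R_{u'}z)\in K_{\ell+|u'-u|}$.
\item If $(u,z)$ is compatible and $z\in\St_L$, then $(u,z)\in K_{2LT+|u|}$.
\end{enumerate}
\end{lem}
\begin{proof}
i) By the Arzel\`a--Ascoli theorem it suffices to show that $f\mapsto Z_f$ is continuous from the uniform norm to $L^1(\T)$. Let $\sup|f-g|\le\varepsilon$, and denote by $\p^\pm$ and $\T^\pm$ the translates of $\p$ and $\T$ by $\pm(\varepsilon,\varepsilon)$. If \eqref{eq:relay} holds for $f$, $\p^+$ and $z_v(\p^+)$, then it holds for $g$, $\p$ and $z_v(\p)$, with the same $t$. Using this also with $f$ and $g$ exchanged, we get
\[Z_f(\p^+)\le Z_g(\p)\le Z_f(\p^-).\]
The value $Z_f(\p)$ lies between the same bounds. Hence
\[\|Z_f-Z_g\|\le\int_{\T^-}Z_f\,d\p-\int_{\T^+}Z_f\,d\p\le\operatorname{area}(\T^-\triangle\,\T^+),\]
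which tends to $0$ with $\varepsilon$.

ii) Continue the input from $u$ to $u'$ with slope $\pm1$.

iii) Rescaling time gives $(v,z)\in K_{LT}$ for some $v$ with $|v|\le LT$. Now apply ii), recalling that $R_uz=z$.
\end{proof}

\section{Weak formulation of the Cauchy problem}\label{S3}

Fix $T,L>0$. Our assumptions on the data $U_0=(u_0,z_0)$ are
\begin{equation}\label{eq:data}
\begin{gathered}
u_0\in BV(\R)\cap L^1(\R),\qquad z_0-z_v\in L^1(\R;L^1(\T)),\\
z_0(x)\in\St_L\ \text{ and }\ U_0(x)\text{ is compatible, for a.e. }x.
\end{gathered}
\end{equation}
We take $u_0$ right-continuous and call $V$ its total variation, so that $|u_0|\le V$. We put $w_0=\int_\T z_0\,d\p$. The following is the notion of solution of \cite[Definition~3.1]{BM2}.

\begin{defi}\label{def:weak}
A pair $u,w\in C^0([0,T];L^1_{loc}(\R))$ is a \emph{weak solution} of \eqref{eq:problem} if:
\begin{enumerate}[i)]
\item for all $\phi\in C^1_c(\R\times[0,T))$,
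\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\R\big[(u+w)\phi_t+u\phi_x\big]\,dx\,dt+\int_\R(u_0+w_0)\,\phi(x,0)\,dx=0;
\end{equation}
\item $w=\int_\T z\,d\p$ a.e.\ for a measurable $z:\R\times[0,T)\to\St$ such that, for a.e.\ $(x,t,\p)$,
\begin{equation}\label{eq:constraint}
(z-1)(u-\p_2)\ge0,\qquad (z+1)(u-\p_1)\ge0;
\end{equation}
\item for a.e.\ $(x,\p)$ the function $z(x,\cdot\,;\p)$ belongs to $BV(0,T)$ and has initial value $z(x,0+;\p)=z_0(x;\p)$, and for a.e.\ $t$
\begin{equation}\label{eq:energy}
\frac12\int_\R\big(u(x,t)^2-u_0(x)^2\big)\,dx+\int_\R\int_\T\Psi_\p\big(z(x,\cdot\,;\p);(0,t)\big)\,d\p\,dx\le0.
\end{equation}
\end{enumerate}
\end{defi}

Since lines have zero area, \eqref{eq:constraint} says exactly that $U=(u,z)$ is compatible for a.e.\ $(x,t)$. We also refer to $U$ as the solution.

\begin{rmk}
The condition $z(0+)=z_0$ is left implicit in \cite{BM2}. It has to be understood there as well. Otherwise the definition would involve $z_0$ only through $w_0$, and the stability estimate \eqref{eq:stability} would fail for stationary solutions with the same $u$ and $w$ but different $z$.
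\end{rmk}

\section{The one-step problem}\label{S4}

Let $(v,z)\in\R\times\M$, not necessarily compatible. We look for a value $u$ which, after acting on the Relays, preserves the sum of input and output:
\begin{equation}\label{eq:step}
u+\int_\T R_uz\,d\p=v+\int_\T z\,d\p.
\end{equation}
The function $u\mapsto\int_\T R_uz\,d\p$ is bounded and nondecreasing. It is continuous because the lines $\p_1=u$ and $\p_2=u$ have zero area. Thus \eqref{eq:step} has exactly one solution $u$, and we define
\[P(v,z)=(u,R_uz).\]
If $(v,z)$ is compatible then $u=v$ solves \eqref{eq:step}, so \emph{$P$ fixes compatible pairs}. We also introduce the energy
\[\E(u,z)=\frac12u^2+\int_\T\sigma\,(z-z_v)\,d\p.\]
Both terms are nonnegative for $z\in\M$, since $\sigma z_v=-|\sigma|$.

\begin{prop}\label{prop:P}
Let $(u,z')=P(v,z)$ and $(\bar u,\bar z')=P(\bar v,\bar z)$. Then
\begin{align}
|u-\bar u|+\|z'-\bar z'\|&\le|v-\bar v|+\|z-\bar z\|,\label{eq:contraction}\\
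\E(u,z')+\int_\T r\,|z'-z|\,d\p&\le\E(v,z).\label{eq:stepenergy}
\end{align}
\end{prop}
\begin{proof}
By symmetry assume $u\ge\bar u$. The identity $|s|=s+2(-s)^+$, together with \eqref{eq:step} and \eqref{eq:order}, gives
\begin{align*}
|u-\bar u|+\|z'-\bar z'\|
&=u-\bar u+\int_\T(z'-\bar z')\,d\p+2\int_\T(\bar z'-z')^+\,d\p\\
&\le v-\bar v+\int_\T(z-\bar z)\,d\p+2\int_\T(\bar z-z)^+\,d\p\\
&=v-\bar v+\|z-\bar z\|.
\end{align*}
This proves \eqref{eq:contraction}. Next, \eqref{eq:diss} and \eqref{eq:step} give
\[\int_\T\big[\sigma(z'-z)+r|z'-z|\big]\,d\p\le u\int_\T(z'-z)\,d\p=u(v-u)\le\frac{v^2-u^2}{2},\]
which is \eqref{eq:stepenergy}.
\end{proof}

\section{The Cauchy problem with general initial data}\label{S5}

For $\tau>0$ define $U^n=(u^n,z^n)$ by $U^0=U_0$ and
\begin{equation}\label{eq:scheme}
U^{n+1}(x)=P\big(u^n(x-\tau),\,z^n(x)\big).
\end{equation}
These functions are measurable because $P$ is continuous. If $\bar U^n=(\bar u^n,\bar z^n)$ is any other sequence satisfying \eqref{eq:scheme}, then \eqref{eq:contraction} reads
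\begin{equation}\label{eq:key}
|U^{n+1}-\bar U^{n+1}|_X(x)\le|u^n-\bar u^n|(x-\tau)+\|z^n-\bar z^n\|(x).
\end{equation}
Put $K=K_{2LT+2V}$ and $\omega(y)=\int_\R|U_0(x+y)-U_0(x)|_X\,dx$. By continuity of translations in $L^1$, $\omega(y)\to0$ as $y\to0$.

\begin{lem}\label{lem:estimates}
Assume \eqref{eq:data}. For all $\tau>0$, $n\ge0$ and $y\in\R$,
\begin{gather}
\int_\R|U^n(x+y)-U^n(x)|_X\,dx\le\omega(y),\label{eq:space}\\
\int_\R|U^{n+1}-U^n|_X\,dx\le V\tau,\label{eq:time}\\
U^n(x)\in K\quad\text{for a.e. }x,\label{eq:range}\\
\int_\R\E(U^n)\,dx+\int_\R\int_\T r\sum_{j<n}|z^{j+1}-z^j|\,d\p\,dx\le\int_\R\E(U_0)\,dx<\infty.\label{eq:discenergy}
\end{gather}
\end{lem}
\begin{proof}
For \eqref{eq:space}, take $\bar U^n=U^n(\cdot+y)$ in \eqref{eq:key}, integrate in $x$ and use induction.

Next, put
\[\alpha_n=|u^{n+1}-u^n|,\qquad \beta_n=\|z^{n+1}-z^n\|,\qquad \gamma(x)=|u_0(x-\tau)-u_0(x)|.\]
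From \eqref{eq:contraction} and $P(U_0)=U_0$, and from \eqref{eq:key} with $\bar U^n=U^{n+1}$, we obtain for a.e.\ $x$
\begin{equation}\label{eq:ab}
\alpha_0(x)+\beta_0(x)\le\gamma(x),\qquad
\alpha_{n+1}(x)+\beta_{n+1}(x)\le\alpha_n(x-\tau)+\beta_n(x).
\end{equation}
Integrating in $x$ gives \eqref{eq:time}, since $\int_\R\gamma\,dx\le V\tau$.

If instead we sum \eqref{eq:ab} in $n$, the terms $\beta_n$ telescope. Hence $A_N=\sum_{n<N}\alpha_n$ satisfies $A_0=0$ and $A_{N+1}(x)\le\gamma(x)+A_N(x-\tau)$, so that
\[\sum_{n<N}|u^{n+1}(x)-u^n(x)|=A_N(x)\le\sum_{j\ge0}\gamma(x-j\tau)\le V.\]
Now $U_0(x)\in K_{2LT+V}$ by Lemma \ref{lem:K}\,iii), and $z^{n+1}(x)=R_{u^{n+1}(x)}z^n(x)$. Repeated use of Lemma \ref{lem:K}\,ii) gives $U^N(x)\in K_{2LT+V+A_N(x)}\subset K$, which is \eqref{eq:range}.

Finally, translating $u$ alone does not change $\int_\R\E(u,z)\,dx$. So \eqref{eq:discenergy} follows by integrating \eqref{eq:stepenergy} in $x$ and summing over the steps. Its right side is finite by \eqref{eq:data}, since $|\sigma|\le a$ on $\T$.
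\end{proof}

Define $U_\tau=(u_\tau,z_\tau)$ by $U_\tau(x,t)=U^n(x)$ for $n\tau\le t<(n+1)\tau$. By \eqref{eq:space}--\eqref{eq:range} and the compactness of $K$, Lemma \ref{lem:compact} applies. It gives a sequence $\tau\to0$ and a $K$-valued function $U=(u,z)$, with $U(\cdot,0)=U_0$, such that for all $s,t\in[0,T]$
\begin{equation}\label{eq:limit}
\begin{gathered}
U_\tau(\cdot,t)\to U(\cdot,t)\quad\text{in }L^1_{loc}(\R;X),\\
\int_\R|U(x,t)-U(x,s)|_X\,dx\le V|t-s|.
\end{gathered}
\end{equation}
Since $K$ is bounded, $U_\tau\to U$ also in $L^1_{loc}(\R\times[0,T];X)$. The next lemma will give both the equation and the entropy condition.

\begin{lem}\label{lem:limit}
Let $\eta,q:X\to\R$ be Lipschitz. Suppose that, for all $\tau$ and $n$ and a.e.\ $x$,
\begin{equation}\label{eq:discrete}
\eta(U^{n+1}(x))-\eta(U^n(x))+q(U^n(x))-q(U^n(x-\tau))\le0.
\end{equation}
Then, for all nonnegative $\phi\in C^1_c(\R\times[0,T))$,
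\begin{equation}\label{eq:continuous}
\int_0^T\!\!\int_\R\big[\eta(U)\phi_t+q(U)\phi_x\big]\,dx\,dt+\int_\R\eta(U_0)\,\phi(x,0)\,dx\ge0.
\end{equation}
If \eqref{eq:discrete} is an equality, so is \eqref{eq:continuous}, for $\phi$ of any sign.
\end{lem}
\begin{proof}
Extend $\phi$ by zero for $t\ge T$. Multiply \eqref{eq:discrete}, with $n=\lfloor t/\tau\rfloor$, by $\phi(x,t+\tau)/\tau$ and integrate over $\R\times(0,\infty)$. Changing variables gives
\begin{multline*}
\int_0^T\!\!\int_\R\eta(U_\tau)\,\frac{\phi(x,t+\tau)-\phi(x,t)}{\tau}\,dx\,dt
+\frac1\tau\int_0^\tau\!\!\int_\R\eta(U_0)\,\phi\,dx\,dt\\
+\int_0^T\!\!\int_\R q(U_\tau)\,\frac{\phi(x+\tau,t+\tau)-\phi(x,t+\tau)}{\tau}\,dx\,dt\ge0,
\end{multline*}
with equality for every $\phi$ in the second case. Now let $\tau\to0$.
\end{proof}

\begin{teo}\label{teo:existence}
Assume \eqref{eq:data}, let $U=(u,z)$ be the limit in \eqref{eq:limit}, and put $w=\int_\T z\,d\p$. Then $(u,w)$ is a weak solution of \eqref{eq:problem}.
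\end{teo}
\begin{proof}
The continuity of $u$ and $w$ in time follows from \eqref{eq:limit}. By \eqref{eq:step}, equality holds in \eqref{eq:discrete} for $\eta=u+\int_\T z\,d\p$ and $q=u$, so Lemma \ref{lem:limit} gives condition i) of Definition \ref{def:weak}. Condition ii) holds because $U$ takes values in $K$.

For iii), pass to a subsequence such that $z_\tau(x,\cdot\,;\p)\to z(x,\cdot\,;\p)$ in $L^1(0,T)$ for a.e.\ $(x,\p)$. For $n=\lfloor t/\tau\rfloor$, the sum in \eqref{eq:discenergy} is at least the variation of $z_\tau(x,\cdot\,;\p)$ on $(0,t)$. The variation is lower semicontinuous under $L^1$ convergence, and $\E$ is continuous and nonnegative on $K$. Fatou's lemma therefore gives, for $0<t\le T$,
\begin{equation}\label{eq:limenergy}
\int_\R\E(U(x,t))\,dx+\int_\R\int_\T r\,|Dz(x,\cdot\,;\p)|((0,t))\,d\p\,dx\le\int_\R\E(U_0)\,dx.
\end{equation}
Since $r>0$, it follows that $z(x,\cdot\,;\p)\in BV(0,T)$ for a.e.\ $(x,\p)$. In particular $z(x,t-;\p)=z(x,t;\p)$ for a.e.\ $(x,t,\p)$. As $\varepsilon\to0$, the averages $\varepsilon^{-1}\int_0^\varepsilon z\,dt$ converge a.e.\ to $z(x,0+;\p)$, and by \eqref{eq:limit} they converge in $L^1_{loc}$ to $z_0$. Thus $z(x,0+;\p)=z_0(x;\p)$ a.e. All terms in \eqref{eq:limenergy} are finite. Subtracting its right side and using \eqref{eq:Psi}, we obtain \eqref{eq:energy} for a.e.\ $t$.
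\end{proof}

\section{Uniqueness}\label{S6}

Let $Q=\R\times(0,T)$. As in \cite{V05,BM2}, a weak solution is an \emph{entropy solution} if
\begin{equation}\label{eq:entropy}
\int_Q\Big[\big(|u-k|+\|z-\hat z\|\big)\phi_t+|u-k|\,\phi_x\Big]\,dx\,dt\ge0
\end{equation}
for all compatible $(k,\hat z)\in\R\times\St$ and all nonnegative $\phi\in C_c^\infty(Q)$.

\begin{teo}\label{teo:entropy}
The solution of Theorem \ref{teo:existence} is an entropy solution.
\end{teo}
\begin{proof}
Since $P$ fixes $(k,\hat z)$, the constant sequence $\bar U^n\equiv(k,\hat z)$ satisfies \eqref{eq:scheme}. For this choice, \eqref{eq:key} is \eqref{eq:discrete} with $\eta=|u-k|+\|z-\hat z\|$ and $q=|u-k|$. Apply Lemma \ref{lem:limit}.
\end{proof}

\begin{teo}\label{teo:uniqueness}
For $i=1,2$, let $U_i=(u_i,z_i)$ be an entropy solution with data $U_{0,i}=(u_{0,i},z_{0,i})$ satisfying \eqref{eq:data}. Then, for a.e.\ $t\in(0,T)$,
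\begin{equation}\label{eq:stability}
\int_\R\big(|u_1-u_2|+\|z_1-z_2\|\big)(x,t)\,dx\le\int_\R\big(|u_{0,1}-u_{0,2}|+\|z_{0,1}-z_{0,2}\|\big)\,dx.
\end{equation}
In particular, \eqref{eq:problem} has exactly one entropy solution.
\end{teo}
\begin{proof}
We first check that the data are attained. By Definition \ref{def:weak}\,iii) and dominated convergence, $z_i(\cdot,t)\to z_{0,i}$ in $L^1_{loc}(\R;L^1(\T))$ as $t\to0$ outside a null set. Hence $w_i(\cdot,0)=w_{0,i}$. Equation \eqref{eq:weak} and continuity in time give $(u_i+w_i)(\cdot,0)=u_{0,i}+w_{0,i}$, so $u_i(\cdot,0)=u_{0,i}$. Therefore
\begin{equation}\label{eq:trace}
U_i(\cdot,t)\to U_{0,i}\ \text{ in }L^1_{loc}(\R;X)\ \text{ as $t\to0$ outside a null set.}
\end{equation}

Now write $p=(x,t)$ and $p'=(x',t')$. Let $\phi\in C^\infty_c(Q)$ be nonnegative and let $\delta_\varepsilon$ be a standard mollifier on $\R^2$. For small $\varepsilon$, the function $\phi(p)\delta_\varepsilon(p-p')$ has compact support in $Q\times Q$. Use it as a test function of $p$ in \eqref{eq:entropy} for $U_1$, with $(k,\hat z)=U_2(p')$. Use it also as a test function of $p'$ in \eqref{eq:entropy} for $U_2$, with $(k,\hat z)=U_1(p)$. These constants are admissible for a.e.\ $p'$ and $p$, by Definition \ref{def:weak}\,ii). Integrate each inequality in the remaining variable and add them. The derivatives of $\delta_\varepsilon$ cancel, leaving
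\[
\int_Q\int_Q\Big[|U_1(p)-U_2(p')|_X\,\phi_t(p)+|u_1(p)-u_2(p')|\,\phi_x(p)\Big]\delta_\varepsilon(p-p')\,dp'\,dp\ge0.
\]
As $\varepsilon\to0$, continuity of translations in $L^1_{loc}(Q;X)$ gives
\begin{equation}\label{eq:kato}
\int_Q\Big[|U_1-U_2|_X\,\phi_t+|u_1-u_2|\,\phi_x\Big]\,dx\,dt\ge0.
\end{equation}

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $M>T$, the function $\psi(x,t)=\chi(|x|+t-M)$ is smooth on $\overline Q$ and satisfies $\psi_t=-|\psi_x|$. Hence
\[|U_1-U_2|_X\,\psi_t+|u_1-u_2|\,\psi_x\le0.\]
Taking $\phi=\theta(t)\psi$ in \eqref{eq:kato}, with $0\le\theta\in C_c^\infty(0,T)$, shows that the function $t\mapsto\int_\R|U_1-U_2|_X\,\psi\,dx$ has nonpositive distributional derivative. By \eqref{eq:trace}, it is bounded for a.e.\ $t$ by the right side of \eqref{eq:stability}. Letting $M\to\infty$ along the integers proves \eqref{eq:stability}.
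\end{proof}

\appendix
\section{Functions with values in a compact set}\label{A1}

The following is a variant of the Kolmogorov--Riesz and Arzel\`a--Ascoli criteria.

\begin{lem}\label{lem:compact}
Let $K$ be a compact subset of a Banach space $X$. For $\tau>0$ and $t\in[0,T]$, let $U_\tau(\cdot,t):\R\to K$ be measurable. Suppose that
\begin{align*}
\int_\R|U_\tau(x+y,t)-U_\tau(x,t)|_X\,dx&\le\omega(y),\\
\int_\R|U_\tau(x,t)-U_\tau(x,s)|_X\,dx&\le V(|t-s|+\tau),
\end{align*}
where $\omega(y)\to0$ as $y\to0$. Then \eqref{eq:limit} holds for some sequence $\tau\to0$ and some $K$-valued function $U$.
\end{lem}
\begin{proof}
Let $W=U_\tau(\cdot,t)$ and $\delta>0$. In each interval $I=[j\delta,(j+1)\delta)$, $j\in\mathbb Z$, choose a point $x_I$ at which $x'\mapsto\int_I|W(x)-W(x')|_X\,dx$ does not exceed its mean over $I$. Then
\begin{align*}
\sum_I\int_I|W(x)-W(x_I)|_X\,dx&\le\frac1\delta\sum_I\int_I\int_I|W(x)-W(x')|_X\,dx\,dx'\\
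&\le2\sup_{|y|\le\delta}\omega(y).
\end{align*}
On a bounded interval, the $K$-valued step functions on this grid form a compact subset of $L^1$. Since $\delta$ is arbitrary, the family of all $U_\tau(\cdot,t)$ is totally bounded in $L^1(-M,M;X)$ for every $M$.

A diagonal argument gives a sequence $\tau\to0$ along which $U_\tau(\cdot,t)$ converges in $L^1_{loc}(\R;X)$ for every rational $t\in[0,T]$. By the second hypothesis the sequence is Cauchy, hence convergent, for every $t\in[0,T]$. The limit takes values in the closed set $K$, and the Lipschitz bound follows from Fatou's lemma.
\end{proof}

\end{document}
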